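\documentclass[12pt]{article}
\usepackage{amsmath,amsfonts,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{proposition}{Proposition}[section]
\newtheorem{theorem}[proposition]{Theorem}
\newtheorem{lemma}[proposition]{Lemma}
\numberwithin{equation}{section}
\newcommand{\R}{{\mathbb R}}
\newcommand{\N}{{\mathbb N}}
\newcommand{\Z}{{\mathbb Z}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\I}{{\bf 1}}
\newcommand{\ii}{\mathbf{i}}
\newcommand{\cG}{{\mathcal G}}
\DeclareMathOperator{\diam}{diam}

\begin{document}

\title{The Ornstein-Zernike equation for\\critical cluster processes and the\\planar random connection model}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent We first give conditions under which the Ornstein-Zernike equation (OZE) of a stationary cluster process has an integrable solution, even if the mean cluster size is infinite. We then consider the random connection model with a radially non-increasing connection function of bounded support. In the plane we prove that the OZE has an integrable solution if and only if the intensity is at most the critical one, and we find the order of the tail of the critical solution. In higher dimensions we solve the critical OZE assuming that annulus crossing probabilities are bounded away from one. The main step is a scale-invariant bound on the derivatives of all orders of the pair-connectedness function.
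\end{abstract}

\begin{flushleft}
\textbf{Key words:} Ornstein-Zernike equation, direct-connectedness function, random connection model, Gilbert graph, critical percolation, singular values
\newline
\textbf{MSC (2020):} Primary: 60K35, 60D05; Secondary: 60G55, 82B43
\end{flushleft}

\section{Introduction}

The equation of Ornstein and Zernike \cite{OZ14} was designed for the critical point. Its premise is that the direct correlations in a fluid stay of short range when the total correlations cease to be integrable. A version for percolation was introduced in \cite{Con77}. Last and Ziesche \cite{LZ17} solved it for stationary cluster processes with finite mean cluster size. In this paper we treat the critical point itself.

Our guiding example is the Gilbert graph in the plane, in which two points of a Poisson process of intensity $t$ are adjacent if their distance is at most one. More generally, in the {\em random connection model} (RCM) on $\R^d$, points $x,y$ are adjacent with probability $\varphi(x-y)$. We take $\varphi$ radially non-increasing with bounded support. Let $P_t(x)$ be the probability that two points added at $0$ and $x$ are in the same cluster, and let $t_c$ be the critical intensity. The {\em Ornstein-Zernike equation} (OZE) is
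\begin{align}\label{OZ1}
P_t=Q_t+t\,Q_t\ast P_t.
\end{align}
For $t<t_c$ it has a unique integrable solution by \cite[Theorem 4.2]{LZ17}. The proof uses Wiener's inversion theorem. It needs $P_t\in L^1$, which fails at $t_c$, and it gives no bound on $Q_t$ as $t\uparrow t_c$.

Our Theorem \ref{tplane} shows that for $d=2$ equation \eqref{OZ1} has an integrable solution {\em if and only if} $t\le t_c$. With $\chi_t(R):=1+t\int_{|x|\le R}P_t(x)\,dx$ we obtain, uniformly in $t\le t_c$,
\begin{align}\label{intro2}
|Q_t(x)|\le\frac{c}{|x|^d\chi_t(|x|)},\qquad \int_{|x|>R}|Q_t(x)|\,dx\le\frac{c}{\chi_t(R)}.
\end{align}
At $t_c$ the second bound is sharp up to the constant. Moreover $Q_t\to Q_{t_c}$ in $L^1$ as $t\uparrow t_c$, and $t_c\int Q_{t_c}(x)\,dx=1$, while the second moment of $|Q_{t_c}|$ is infinite. If $P_{t_c}(x)$ is of order $|x|^{-d+b}$ with $b>0$, then \eqref{intro2} reads $|Q_{t_c}(x)|\le c|x|^{-d-b}$. This is the decay predicted for fluids by Green \cite{Green60} and Fisher \cite{Fisher64}. We do not assume that such an exponent exists.

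For $d\ge3$ our result is conditional. Theorem \ref{tRCM} gives existence at $t_c$, the convergence and \eqref{intro2} under the crossing condition \eqref{H} below. This is a version of the postulate of \cite{BCKS99}, which is expected to hold for $d<6$. (For bond percolation on $\Z^3$, annulus crossing estimates have recently been announced in \cite{GLZ26}.) We prove \eqref{H} only for $d=2$. We also make essential use of isotropy and of the bounded range.

In Section \ref{secOZ} we solve the OZE for a general stationary cluster process, with a smoothness assumption in place of the finite mean. Sections \ref{secrcm} and \ref{secOZErcm} verify this assumption for the RCM. The idea is that an annulus crossed by few clusters transmits a bounded amount of information, and therefore acts as a Hilbert--Schmidt operator. Across many annuli the kernel $P_t(x-y)$ then has rapidly decaying singular values, and isotropy turns this into smoothness. Section \ref{secplane} treats the plane.

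To our knowledge, an integrable solution at $t_c$ was so far known only in the mean-field regime. Heydenreich, van der Hofstad, Last and Matzke \cite{HHLM} obtain it from the lace expansion, in high dimensions and for sufficiently spread-out models; see \cite{DH22} for marked models. Jansen, Kolesnikov and Matzke \cite{JKM23} give a graphical expansion of $Q_t$ in a part of the subcritical phase. Chebunin and Last \cite{CL25} prove exponential cluster tails for all $t<t_c$, so that the analyticity results of \cite{LZ17} cover that phase. Several of our tools adapt known ideas. Lemma \ref{lcross} follows Aizenman \cite{Aiz97}, and Proposition \ref{pvol} is a hyperscaling bound in the spirit of \cite{BCKS99}. For the planar Gilbert graph, \eqref{H} is known \cite{Alex96,ATT18}. Crossing bounds for percolation on slabs were obtained by gluing in \cite{DST16,NTW17}. For the RCM we use instead a count of Burton--Keane type \cite{BK89} and the theorem of K\"ohler-Schindler and Tassion \cite{KST23}.

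\section{The Ornstein-Zernike equation}\label{secOZ}

Throughout, $d\ge2$. We write $B(x,r)$ for a closed ball, $B_r:=B(0,r)$, $\lambda_d$ for Lebesgue measure and $\hat f(w):=\int f(x)e^{\ii wx}\,dx$. The letter $c$ denotes a finite positive constant that may change from line to line.

As in \cite[Section 2]{LZ17}, consider a stationary point process of intensity $\gamma$ together with a jointly stationary partition into clusters. Let $C$ be the cluster of the origin under the Palm probability $\P^0$. The pair-connectedness function is the even function $P\ge0$ with
\begin{align}\label{defP}
\E^0\sum_{x\in C}f(x)=f(0)+\gamma\int f(x)P(x)\,dx,\quad f\ge0.
\end{align}
Let $h\colon[0,\infty)\to[0,1]$ be non-increasing and put $M(R):=1+\int_0^Rs^{d-1}h(s)\,ds$. Substitution shows that
\begin{align}\label{doubling}
M(\lambda R)\le\lambda^dM(R),\quad \lambda\ge1.
\end{align}
We assume that the following holds for some $A\ge1$.
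\begin{itemize}
\item[(A1)] $\P^0(|C|<\infty)=1$, $A^{-1}\le\gamma\le A$ and $P\le A$.
\item[(A2)] On $\{|x|>A\}$ the function $P$ has continuous derivatives up to order $3d+2$, and $|\partial^\alpha P(x)|\le A|x|^{-|\alpha|}h(|x|)$ for $|\alpha|\le 3d+2$.
\item[(A3)] $\E^0|C|\I\{\diam C\le R\}\ge M(R)/A$ for all $R\ge0$.
\end{itemize}

\begin{theorem}\label{tOZ}
Under {\rm(A1)--(A3)} there is a unique $Q\in L^1$ with $P=Q+\gamma Q\ast P$. With $c$ depending only on $d$ and $A$, we have $\|Q\|_\infty\le c$ and
\begin{align}\label{Qbounds}
|Q(x)|\le\frac{c}{|x|^dM(|x|)}\quad\text{a.e.},\qquad\int_{|x|>L}|Q(x)|\,dx\le\frac{c}{M(L)},\quad L\ge0.
\end{align}
Furthermore $1-\gamma\hat Q(w)\ge1/(cM(1/|w|))$ for $w\ne0$, and $\gamma\int Q(x)\,dx=1-1/\E^0|C|$, where $1/\infty:=0$.
\end{theorem}

Two lemmas precede the proof. The first extends \cite[Proposition 2.5]{LZ17} to an infinite mean. Define
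$$
S(w):=\E^0|C|^{-1}\Big|\sum_{x\in C}e^{\ii wx}\Big|^2\in[0,\infty].
$$

\begin{lemma}\label{lS}
We have $\sup_v\int_{B(v,1)}S(w)\,dw<\infty$, and $\hat P:=(S-1)/\gamma$ is the Fourier transform of the tempered distribution $P$. Moreover,
\begin{align}\label{Slower}
S(w)\ge\tfrac12\,\E^0|C|\I\{\diam C\le1/|w|\}\ge M(1/|w|)/(2A).
\end{align}
\end{lemma}
\emph{Proof:} For a Schwartz function $g\ge0$, Tonelli's theorem, the exchange formula of Palm calculus and \eqref{defP} give
$$
\int gS\,dw=\E^0|C|^{-1}\sum_{x,y\in C}\hat g(x-y)=\E^0\sum_{x\in C}\hat g(x)=\hat g(0)+\gamma\int\hat gP\,dx.
$$
The sums are integrable because $P$ is bounded. Translating $g$ does not change $|\hat g|$, which proves the first claim. By Fubini's theorem the identity now extends to all Schwartz functions. Finally, $\cos(w(x-y))\ge1/2$ if $|x-y|\le1/|w|$.\qed

\bigskip
Fix a smooth radial $\kappa\colon\R^d\to[0,1]$ with $\kappa=1$ on $B_1$ and $\kappa=0$ off $B_2$. Then $\beta(x):=\kappa(x/2)-\kappa(x)$ is supported in $\{1\le|x|\le4\}$. Put $P_*:=\kappa(\cdot/(2A))P$ and, for $R\ge1$,
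$$
D(R):=\frac1R\Big(1+\int_0^Rs\,dM(s)\Big)\le M(R),\qquad e(R):=\frac{D(R)}{M(R)^2}\le\frac1{M(R)}.
$$

\begin{lemma}\label{lsymbol}
On $\R^d\setminus\{0\}$ the function $S$ has a version with $2d+1$ continuous derivatives, and $S(w)\le cM(1/|w|)$. The function $q:=\hat P/S$ satisfies
\begin{align}\label{symbol}
|\partial^\alpha q(w)|\le cR^{|\alpha|}e(R),\quad R\ge1,\ 1\le R|w|\le4,\ 1\le|\alpha|\le2d+1.
\end{align}
The function $u:=q-\hat P_*$ is bounded by $c$, and $\int_{|w|\ge1}|\partial^\alpha u|\,dw\le c$ for $|\alpha|\le2d+1$.
\end{lemma}
\emph{Proof:} Write $P=P_*+\sum_rP_r$ with $P_r:=\beta(\cdot/r)P$ and $r\in\{2A,4A,8A,\dots\}$. By (A2) and integration by parts,
\begin{align}\label{Pr}
|\partial^\alpha\hat P_r(w)|\le c\,r^{|\alpha|+d}h(r)(1+r|w|)^{-3d-2},\quad|\alpha|\le2d+1.
\end{align}
So $\hat P_*+\sum_r\hat P_r$ converges with these derivatives, locally uniformly off $0$, and it is a version of $\hat P$. For this version, $S(w)\ge M(1/|w|)/(2A)$ holds for all $w\neq0$ by continuity.

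Let $R\ge1$ and $1\le R|w|\le4$. If $|\alpha|\ge1$, the terms \eqref{Pr} with $r\le R$ sum to at most $cR^{|\alpha|-1}\sum_{r\le R}r^{d+1}h(r)$, and those with $r>R$ to at most $cR^{|\alpha|+d}h(R)$. The derivatives of $\hat P_*$ are bounded. As $h$ is non-increasing, we obtain $|\partial^\alpha\hat P(w)|\le cR^{|\alpha|}D(R)$. In the same way $|\hat P(w)|\le cM(R)$. By \eqref{doubling} we also have $S(w)\ge M(R)/c$. Since $q=(1-1/S)/\gamma$, the derivative $\partial^\alpha q$ is a linear combination of terms $S^{-k-1}\prod_{i=1}^k\partial^{\alpha_i}\hat P$ with $k\ge1$, $\alpha_i\ne0$ and $\sum\alpha_i=\alpha$. Using $D\le M$ we get \eqref{symbol}.

On $\{|w|\ge1\}$ the derivatives of $\sum_r\hat P_r$ up to order $2d+1$ are at most $c|w|^{-3d-2}$. Those of $\hat P_*$ are bounded in $L^2$ and $L^\infty$, by Plancherel's theorem. The remaining claims follow from $S\ge1/(2A)$ and $u=\sum_r\hat P_r-\gamma\hat P^2/S$.\qed

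\bigskip
\emph{Proof of Theorem \ref{tOZ}:} The function $u$ is integrable, real and even. Let $Q$ be the sum of $P_*$ and the inverse Fourier transform of $u$. Then $\|Q\|_\infty\le c$ and $Q$ has Fourier transform $q$. We estimate $Q$ by a standard dyadic decomposition (cf.\ \cite[Chapter VI]{Stein93}). Below, $R$ runs through $\{1,2,4,\dots\}$.

By \eqref{symbol}, $|\nabla u(w)|\le c/|w|$ near $0$. Since $u$ is bounded and $d\ge2$, the pointwise derivative $\partial_iu$ is integrable and is also the distributional one. We have
$$
\partial_iu=g+\sum_R\beta(R\,\cdot)\,\partial_iq,\qquad g:=(1-\kappa(\cdot/2))\,\partial_iu-\kappa(\cdot/2)\,\partial_i\hat P_*,
$$
and the derivatives of $g$ up to order $2d$ have $L^1$-norm at most $c$. We invert term by term, using \eqref{symbol} and integration by parts. For $|x|>4A$ this gives
\begin{align}\label{kernel}
|x||Q(x)|\le c|x|^{-2d}+c\sum_RR^{1-d}e(R)(1+|x|/R)^{-2d}.
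\end{align}
By \eqref{doubling}, $e(R)\le\max\{1,(L/R)^d\}/M(L)$ for every $L>0$. Taking $L=|x|$ gives the first bound in \eqref{Qbounds}. For $L\ge4A$, integration of \eqref{kernel} gives
$$
\int_{|x|>L}|Q|\,dx\le cL^{-d-1}+c\sum_{R<L}(R/L)^{d+1}e(R)+c\sum_{R\ge L}e(R).
$$
The first two terms are at most $c/M(L)$. For the third we split the integral in $D(R)$ at $L$:
$$
\sum_{R\ge L}e(R)\le\sum_{R\ge L}\frac{L}{RM(L)}+\int_L^\infty\sum_{R\ge s}\frac{s}{R}\,\frac{dM(s)}{M(s)^2}\le\frac4{M(L)}.
$$
As $Q$ is bounded, \eqref{Qbounds} also holds for $|x|\le4A$ and $L<4A$. In particular $Q\in L^1$.

Let $g$ now be any Schwartz function. The identity $\int\hat g\,(f\ast P)\,dx=\int g\hat f\hat P\,dw$ holds for Schwartz functions $f$. By Lemma \ref{lS} both sides are continuous in $f\in L^1$, so it holds for $f=Q$. Since $\hat P=q+\gamma q\hat P$, the OZE follows. It can be written as $(\delta_0-\gamma Q)\ast(\delta_0+\gamma P)=\delta_0$. Convolving this with $\delta_0-\gamma Q'$, for another solution $Q'\in L^1$, gives $Q'=Q$.

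Finally, $1-\gamma\hat Q=1/S$ off $0$. As $w\to0$ we have $S(w)\to\E^0|C|$, by dominated convergence if the mean is finite and by \eqref{Slower} otherwise.\qed

\section{The random connection model}\label{secrcm}

From now on $\varphi\colon\R^d\to[0,1]$ is a non-increasing function of $|x|$ with bounded support and $m_\varphi:=\int\varphi\,dx>0$. After scaling, $\varphi(x)>0$ for $|x|<1$ and $\varphi(x)=0$ for $|x|>1$. Let $\eta$ be a stationary Poisson process of intensity $t$, and join distinct $x,y\in\eta$ independently with probability $\varphi(x-y)$. We write $\cG$ for this graph, $\cG^x$ for the graph with a vertex added at $x$, and $\cG[W]$ for the subgraph induced by the points in $W$. Paths are self-avoiding, and disjoint paths have no common vertex. The event $\{W\leftrightarrow W'\}$ means that a path joins a vertex in $W$ to a vertex in $W'$.

Let $C$ be the cluster of $0$ in $\cG^0$. By the Mecke equation, \eqref{defP} holds with $\gamma=t$ and $P=P_t$. We put
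$$
a_t(r):=\P_t(C\not\subset B_r),\qquad\chi_t(R):=\E_t|C\cap B_R|=1+t\int_{B_R}P_t(x)\,dx.
$$
It is known that $1/m_\varphi\le t_c<\infty$, and that $\chi_t(\infty)<\infty$ if and only if $t<t_c$; see \cite[Chapter 6]{MR96} and \cite[Theorem 1.2]{CL25}. Edges have length at most one, so independence in disjoint balls gives
\begin{align}\label{Pupper}
P_t(x)\le a_t(|x|/10)^2,\quad|x|\ge3.
\end{align}

In this section and the next we assume the crossing condition
\begin{align}\label{H}
\sigma:=\sup_{r\ge1}\P_{t_c}(B_r\leftrightarrow B_{2r}^c)<1.\tag{H}
\end{align}
By monotonicity the same bound holds for $t<t_c$. Constants may depend on $d$ and $\varphi$, but not on $t\le t_c$.

Let $r\ge1$. The event that no path of $\cG[B_{3r}^c]$ joins $B_{4r}$ to $B_{8r}^c$ has probability at least $1-\sigma$ and is independent of $\cG^0[B_{3r}]$. We call it the {\em blocking event}. When it occurs, every cluster meeting $B_{3r}$ lies in $B_{8r}$. Hence
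\begin{align}\label{adecay}
a_t(8r)\le\sigma a_t(r),\quad r\ge1,\ t\le t_c,
\end{align}
and $C$ is almost surely finite at $t_c$.

\begin{lemma}\label{lcont}
Each $P_t$ is continuous on $\{|x|>1\}$, and $\|P_t-P_{t_c}\|_\infty\to0$ as $t\uparrow t_c$. Moreover $\chi_{t_c}(R)\ge R$ for all $R$.
\end{lemma}
\emph{Proof:} We have $P_t(x)=1-\E_t\prod_{z\in C}(1-\varphi(x-z))$. For $|x|,|y|>1$ this gives $|P_t(x)-P_t(y)|\le t\|\varphi(x-\cdot)-\varphi(y-\cdot)\|_1$. With the monotone coupling it also gives $\|P_t-P_{t_c}\|_\infty\le a_{t_c}(r)+(t_c-t)\lambda_d(B_r)$ for every $r$.

The last claim is Hammersley's argument. Let $t<t_c$ and $|x|>r+1$, and split a path from $0$ to $x$ at its first vertex outside $B_r$. The Mecke equation and the BK inequality yield $P_t(x)\le t\int_{B_{r+1}\setminus B_r}P_t(z)P_t(x-z)\,dz$. Integration over $x$ gives
$$
\chi_t(\infty)-\chi_t(r+1)\le(\chi_t(r+1)-\chi_t(r))\,\chi_t(\infty).
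$$
Since $\chi_t(\infty)\to\infty$ as $t\uparrow t_c$, we get $\chi_{t_c}(r+1)-\chi_{t_c}(r)\ge1$.\qed

\begin{lemma}\label{lcross}
Let $\delta\in(0,1)$, $\rho\ge10/\delta$ and $t\le t_c$. Let $N$ be the maximal number of disjoint paths from $B_\rho$ to $B^c_{(1+\delta)\rho}$. Then $\E_t(N+1)!\le c$, with $c$ depending on $\delta$ but not on $\rho$.
\end{lemma}
\emph{Proof:} It suffices to show $\P_t(N\ge k)\le k^{-2k}$ for $k\ge k_0$, with $k_0$ independent of $\rho$ and $t$. Put $\ell:=\lceil\log^2k\rceil$ and $s:=\delta\rho/(8\ell)$.

Suppose $s\ge2$. For $1\le i\le\ell$, cover the $1$-neighbourhood of the sphere of radius $\rho+(8i-4)s$ by $K\le c\ell^{d-1}$ balls $B(z,s)$ centred on that sphere. For each $i$, each crossing path has a subpath in some $B(z,3s)$ from $B(z,s)$ to $B(z,2s)^c$. Subpaths belonging to different spheres are disjoint. There are at most $(k+1)^K$ ways to distribute $k$ paths among $K$ balls. Thus the BK inequality gives $\P_t(N\ge k)\le((k+1)^K\sigma^k)^\ell$, which is at most $k^{-2k}$ for large $k$.

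If $s<2$, then $\rho\le16\ell/\delta$. The annulus contains three disjoint shells of width one, and each of them contains at least $N$ points. Hence $\P_t(N\ge k)\le((c\ell^d)^k/k!)^3\le k^{-2k}$ for large $k$.\qed

\bigskip
Let $t_0:=1/(4m_\varphi)$ and $M_t(R):=1+\int_0^Rs^{d-1}a_t(s/10)^2\,ds$.

\begin{proposition}\label{pvol}
For $t\in[t_0,t_c]$ and $R\ge0$,
$$
M_t(R)/c\le\E_t|C|\I\{\diam C\le R\}\le\chi_t(R)\le cM_t(R).
$$
\end{proposition}
\emph{Proof:} The second inequality is obvious and the third follows from \eqref{Pupper}. For the first, let $r\ge1$ and let $V$ be the set of $x\in\eta\cap B_r$ whose cluster is not contained in $B(x,r)$. This set is determined by $\cG[B_{3r}]$, and $\E_t|V|=t\lambda_d(B_r)a_t(r)$. Let $K_1,\dots,K_J$ be the components of $\cG[B_{3r}]$ that meet $V$. For $r\ge4$ we cover $B_r$ by boundedly many balls $B(z,r/4)$. Each $K_j$ contains a path from one of them to $B(z,r/2)^c$, so $\E_tJ\le c$ by \eqref{H} and the BK inequality. For $r<4$ this bound is trivial. By the Cauchy--Schwarz inequality,
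$$
\E_t\sum_j|K_j\cap V|^2\ge(\E_t|V|)^2/\E_tJ\ge r^{2d}a_t(r)^2/c.
$$
On the independent blocking event, the cluster of each $x\in K_j\cap V$ has diameter in $(r,16r]$ and at least $|K_j\cap V|$ points. The Mecke equation therefore gives
$$
\E_t|C|\I\{r<\diam C\le16r\}\ge r^da_t(r)^2/c\ge\frac1c\int_r^{16r}s^{d-1}a_t(s)^2\,ds.
$$
We sum over $r=1,16,16^2,\dots$ with $16r\le R$ and add $\P_t(|C|=1)=e^{-tm_\varphi}$. The result is at least $M_t(10R/16)/c$, and \eqref{doubling} concludes the proof.\qed

\section{The OZE for the random connection model}\label{secOZErcm}

\begin{theorem}\label{tRCM}
Assume \eqref{H}. For each $t\in[0,t_c]$ there is a unique $Q_t\in L^1$ satisfying \eqref{OZ1}. With $c$ independent of $t$ we have $\|Q_t\|_\infty\le c$ and
\begin{align}\label{RCMbounds}
|Q_t(x)|\le\frac{c}{|x|^d\chi_t(|x|)}\quad\text{a.e.},\qquad\int_{|x|>R}|Q_t(x)|\,dx\le\frac{c}{\chi_t(R)},\quad R\ge0.
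\end{align}
In particular $|Q_{t_c}(x)|\le c|x|^{-d-1}$. Moreover $t_c\int Q_{t_c}(x)\,dx=1$, and $Q_t\to Q_{t_c}$ in $L^1$ and $L^\infty$ as $t\uparrow t_c$.
\end{theorem}

The main ingredient is the following regularity of the pair-connectedness function.

\begin{proposition}\label{psmooth}
Assume \eqref{H} and let $m\in\N$. There is an $A$ such that, for all $t\le t_c$, the function $P_t$ has $m$ continuous derivatives on $\{|x|>A\}$, and there
$$
|\partial^\alpha P_t(x)|\le A|x|^{-|\alpha|}a_t(|x|/10)^2,\quad|\alpha|\le m.
$$
\end{proposition}

We derive it from a bound on singular values. For an operator $T$, let $\|T\|_p$ be the $\ell^p$ quasi-norm of its singular values; see the Appendix. Put $Y:=\{y:5\le|y|\le25\}$.

\begin{lemma}\label{ltransfer}
Let $p\in(0,1]$. There is a $c$ such that, for $r\ge c$ and $t\le t_c$, the operator $T\colon L^2(Y)\to L^2(B_1)$ with kernel $P_t(r(x-y))$ satisfies $\|T\|_p\le c\,a_t(r)^2$.
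\end{lemma}
\emph{Proof:} Choose $n\in\N$ with $2/(n+1)\le p$ and let $r\ge40n$. For $0\le i\le n$ put $\rho_i:=5r/2+ir/n$ and $W_i:=B_{\rho_i}\setminus B_{\rho_i-1}$. A {\em state} is a finite set $\mu\subset\R^d$ together with an equivalence relation on $\mu\cup\{*\}$, where $*$ is an extra symbol. The states form a Borel space. For $x\in B_1$, let $\xi_i$ be the state with point set $\eta\cap W_i$ in which two elements are equivalent if they are connected in $\cG^{rx}[B_{\rho_i}]$. Here $*$ stands for the vertex $rx$.

For $1\le i\le n$ let $H_i:=\cG[B_{\rho_i}\setminus B_{\rho_{i-1}}]$. Every edge from $H_i$ into $B_{\rho_{i-1}}$ ends in $W_{i-1}$. So $\xi_i$ is determined by $\xi_{i-1}$, by $H_i$ and by these edges. Therefore $\xi_0,\dots,\xi_n$ is a Markov chain whose transition kernels $K_i$ do not depend on $x$.

Let $N_i$ be the number of components of $H_i$ that meet both $W_i$ and $B_{\rho_{i-1}+1}$. Every other component meeting $W_i$ has no edge into $B_{\rho_{i-1}}$ and gives a class of its own in $\xi_i$. Given $H_i$, the state $\xi_i$ is thus determined by a partition of $N_i+1$ objects, namely the $N_i$ components and $*$. Hence it lies in a set $\mathcal F(H_i)$ of at most $(N_i+1)!$ states, {\em whatever the value of $\xi_{i-1}$}. It follows that
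$$
K_i(\zeta,\cdot)\le\nu_i:=\E_t\sum_{\zeta'\in\mathcal F(H_i)}\delta_{\zeta'}\quad\text{for all states }\zeta\text{ with point set in }W_{i-1}.
$$
By Lemma \ref{lcross} with $\delta=1/(8n)$, the measure $\nu_i$ has total mass at most $c$. We can therefore write $K_i(\zeta,d\zeta')=k_i(\zeta,\zeta')\,\nu_i(d\zeta')$ with a measurable $k_i$ taking values in $[0,1]$.

Let $F_x$ be the event that $*$ is equivalent to some point in $\xi_0$. It is necessary for $rx$ to be connected to $ry$, $y\in Y$, and $\P_t(F_x)\le a_t(r)$. Hence
$$
k_0(x,\zeta):=\E_t\I_{F_x}k_1(\xi_0,\zeta)\le a_t(r).
$$
Let $k_{n+1}(\zeta,y)$ be the conditional probability, given $\xi_n=\zeta$, that an added vertex $ry$ is connected to $*$. This requires a path from $ry$ to the complement of $B(ry,r)$. That event depends only on $B(ry,r+1)$, which is disjoint from $B_{\rho_n}$. So $k_{n+1}\le a_t(r)$. The Markov property gives
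$$
P_t(r(x-y))=\int k_0(x,\zeta_1)\prod_{i=2}^nk_i(\zeta_{i-1},\zeta_i)\;k_{n+1}(\zeta_n,y)\,\nu_1(d\zeta_1)\cdots\nu_n(d\zeta_n).
$$
Thus $T$ is a product of $n+1$ operators with bounded kernels between finite measure spaces. The first and last have Hilbert--Schmidt norm at most $c\,a_t(r)$, and the others at most $c$. By \eqref{holder}, $\|T\|_p\le\|T\|_{2/(n+1)}\le c\,a_t(r)^2$.\qed

\bigskip
\emph{Proof of Proposition \ref{psmooth}:} Choose $p\in(0,1]$ with $(d-1)/p>m+d$, and let $r$ be as in Lemma \ref{ltransfer}. Let $\psi$ be smooth and radial, supported in $\{6\le|x|\le24\}$ and equal to one on $\{9\le|x|\le11\}$. Put $f(x):=\psi(x)P_t(rx)$.

Let $U$ be convolution with the periodization of $f$ on the torus $[-30,30)^d$. Its singular values are $|\hat f(j)|$, $j\in\Lambda:=(\pi/30)\Z^d$. The operator $\I_{B_1}U$ has the kernel
$$
\psi(x-y)P_t(r(x-y))\I_{B_1}(x)\I_Y(y).
$$
For $x\in B_1$ and $y\in Y$ we have $\psi(x-y)=\sum_{j\in\Lambda}b_je^{\ii jx}e^{-\ii jy}$ with rapidly decreasing $b_j$. Multiplication by $e^{\ii jx}$ is unitary, so \eqref{ptriangle} gives $\|\I_{B_1}U\|_p^p\le\sum_j|b_j|^p\|T\|_p^p$. Now partition the torus into finitely many sets, each contained in a translate of $B_1$. Translation invariance, \eqref{ptriangle} and Lemma \ref{ltransfer} yield
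\begin{align}\label{lp}
\sum_{j\in\Lambda}|\hat f(j)|^p=\|U\|_p^p\le c\,a_t(r)^{2p}.
\end{align}

Next we use isotropy. Let $g$ be smooth, with compact support in $(-30,30)^d$, and equal to one on $B_{24}$. Multiplying the Fourier series of $f$ by $g$ gives $\hat f(w)=60^{-d}\sum_j\hat f(j)\hat g(w-j)$. As $p\le1$,
$$
|\hat f(w)|^p\le\sum_{j\in\Lambda}|\hat f(j)|^p|\hat g(w-j)|^p.
$$
The left side is radial. Since $\hat g$ decreases rapidly, the average of $|\hat g(w-j)|^p$ over the sphere $|w|=s$ is at most $c(1+s)^{1-d}$, uniformly in $j$. Averaging and using \eqref{lp}, we obtain
$$
|\hat f(w)|\le c\,a_t(r)^2(1+|w|)^{-(d-1)/p}.
$$
The function $f$ is continuous by Lemma \ref{lcont}. By Fourier inversion it has $m$ continuous derivatives, bounded by $c\,a_t(r)^2$. Evaluating them at $|x|=10$ proves the assertion.\qed

\bigskip
\emph{Proof of Theorem \ref{tRCM}:} Let $t\in[t_0,t_c]$ and $h(s):=a_t(s/10)^2$. Conditions (A1)--(A3) hold with $A$ independent of $t$, by \eqref{adecay}, Proposition \ref{psmooth} and Proposition \ref{pvol}. Theorem \ref{tOZ} and Proposition \ref{pvol} give existence, uniqueness and the bounds.

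For $t<t_0$, counting paths gives $P_t\le\sum_{n\ge0}t^n\varphi^{\ast(n+1)}$. So $\chi_t\le4/3$, and the solution $Q_t=\sum_{n\ge0}(-t)^nP_t^{\ast(n+1)}$ satisfies $|Q_t(x)|\le\sum_{n\ge0}(2t)^n\varphi^{\ast(n+1)}(x)\le4\cdot2^{-|x|}$. This implies the bounds.

The claims on $Q_{t_c}$ follow from $\chi_{t_c}(R)\ge R$ and Theorem \ref{tOZ}. Finally, the OZE at $t$ and at $t_c$ gives
$$
t_cQ_{t_c}-tQ_t=(\delta_0-tQ_t)\ast(\delta_0-t_cQ_{t_c})\ast(t_cP_{t_c}-tP_t).
$$
The first two factors have bounded total variation, and the third tends to zero uniformly by Lemma \ref{lcont}. So $Q_t\to Q_{t_c}$ in $L^\infty$. Since $\limsup_{t\uparrow t_c}\int_{|x|>R}|Q_t|\,dx\le c/R$, the convergence also holds in $L^1$.\qed

\section{The planar case}\label{secplane}

\begin{theorem}\label{tplane}
Let $d=2$. Then \eqref{H} holds, and hence so do all conclusions of Theorem \ref{tRCM}. Equation \eqref{OZ1} has a solution in $L^1$ if and only if $t\le t_c$. Furthermore,
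\begin{align}\label{sharp}
\frac1{c\,\chi_{t_c}(R)}\le\int_{|x|>R}|Q_{t_c}(x)|\,dx\le\frac c{\chi_{t_c}(R)},\quad R\ge1,
\end{align}
and $\int|x|^2|Q_{t_c}(x)|\,dx=\infty$.
\end{theorem}

In this section we do not assume \eqref{H}, and constants may depend on $t$. We draw edges as straight segments. Crossing edges need not be connected, but they satisfy the following fact, which is familiar from quasi unit disk graphs \cite{BFNO03}:
\begin{align}\label{rung}
\text{two intersecting edges have endpoints at distance at most }1/\sqrt2.
\end{align}
Indeed, let $X,X'$ be independent random endpoints of the two edges whose mean is a common point of the edges. Then $\E|X-X'|^2\le1/4+1/4$. We write $\varphi_0>0$ for the minimum of $\varphi$ on $B_{1/\sqrt2}$.

Fix a scale $R\ge100$. A vertex $v$ is {\em central} if it has two {\em arms}, that is, two paths from $v$ to $B(v,R)^c$ with only $v$ in common. A path is central if all its vertices are. A {\em contact} is a pair $(v,u)$ of central vertices with $|v-u|\le1/\sqrt2$ that are not connected in $\cG[B(v,10R)]$. Let $\mu(R)$ be the expectation of the maximal number of disjoint paths of diameter at least $R$ in $\cG[B_{5R}]$. Each such path has more than $R$ vertices, so $\mu(R)\le cR$.

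\begin{lemma}\label{lcontact}
The expected number of contacts $(v,u)$ with $v$ in a Borel set $W$ is at most $c\,\mu(R)R^{-2}\lambda_2(W)$.
\end{lemma}
\emph{Proof:} By stationarity we may take $W=B_R$. Put $H:=\cG[B_{5R}]$. For a pair $e=\{v,u\}$ of vertices of $H$, let $F_e$ be the event that, in $H$ without the edge $e$, the vertices $v,u$ lie in different components and each has two arms. A contact with $v\in B_R$ implies $F_e$. Call an edge $e$ of $H$ {\em special} if $F_e$ occurs. Given $\eta$, the event $F_e$ is independent of the presence of $e$. So the expected number of contacts is at most $2/\varphi_0$ times the expected number of special edges.

Special edges are bridges of $H$. Deleting them splits $H$ into pieces, which are the nodes of a forest whose edges are the special edges. Consider a piece of degree one or two. Let $e$ be an incident special edge with endpoint $v$ in the piece. The two arms of $v$ avoid $e$, and at most one of them uses another special edge incident to the piece. So the piece contains a path of diameter at least $R$. A finite forest has at most twice as many edges as nodes of degree one or two. Hence the expected number of special edges is at most $2\mu(R)$.\qed

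\bigskip
Let $E(x,y,s)$ be the event that a central path in $B(x,2R)$ joins $B(x,s)$ to $B(y,s)$. Let $F(s)$ be the event that a central path joins $B_s$ to $B_{R/2}^c$. Both events are increasing and depend on a bounded region. The next two statements assume that
\begin{align}\label{notH}
\sup_{\rho\ge1}\P_t(B_\rho\leftrightarrow B_{2\rho}^c)=1.
\end{align}

\begin{lemma}\label{lscales}
Assume \eqref{notH} and let $\varepsilon>0$. There is a sequence of pairs $(r,R)$ with $r\to\infty$ and $r\le R/10$ along which
\begin{itemize}
\item[\rm(a)] $\mu(R)r^2/R^2$ is bounded,
\item[\rm(b)] $\P_t(E(0,y,r))\ge1-\varepsilon$ for $|y|=R$,
\item[\rm(c)] $\P_t(F(\delta r))\to1$ for every $\delta\in(0,1)$.
\end{itemize}
\end{lemma}
\emph{Proof:} Consider a path of diameter at least $10R$, and pass to a subpath whose endpoints $a,b$ have distance at least $10R$. The part between its last visit to $B(a,R)$ and its next visit to $B(b,R)$ is central, with arms inside the given path. The endpoints of this part have distance at least $7R$. Let $4\le s\le R/10$. The points $x$ within distance $s$ of a vertex of this part cover an area of at least $Rs/c$. For each such $x$, follow the part until it leaves $B(x,R)$. This shows that the path by itself realizes the translate of $F(s)$ by $x$. It also realizes $E(x,y,s)$ for all $y$ in an arc of $\partial B(x,R)$ of length at least $s$.

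\emph{Case 1: $\mu(10^j)$ is unbounded in $j$.} If an increasing local event has probability $p$, then by the BK inequality the maximal number of its disjoint occurrences has mean at most $1/(1-p)$. Apply the preceding paragraph to a maximal family of disjoint paths of diameter at least $10R$ in $B_{50R}$. Integrate over $x\in B_{51R}$ and over the direction of $y-x$. By Euclidean invariance we get, for $|y|=R$,
$$
1-\P_t(E(0,y,s))\le\frac{cR^2}{s^2\mu(10R)},\qquad1-\P_t(F(s))\le\frac{cR}{s\mu(10R)}.
$$
Take $R=10^j$ along a sequence with $\mu(R)\le\mu(10R)\to\infty$. Put $r:=KR/\sqrt{\mu(10R)}$, where $K^2=c/\varepsilon$. Then $r/R\to0$, and $r\to\infty$ because $\mu(10R)\le cR$. Properties (a)--(c) follow.

\emph{Case 2: $\mu(10^j)$ is bounded.} By \eqref{notH} there are $\rho\to\infty$ with $\P_t(B_\rho\leftrightarrow B_{2\rho}^c)\to1$. Choose $R=10^j$ with $10R\le\rho<100R$ and put $r:=R/10$. Then (a) holds. With probability tending to one, $B_{201R}$ contains a path of diameter at least $10R$. By the first paragraph, one of a fixed family of congruent copies of $E(0,y,\delta r)$ then occurs, and the size of this family depends only on $\delta$. The FKG inequality for the complements shows that $\P_t(E(0,y,\delta r))\to1$. This implies (b) and (c).\qed

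\begin{proposition}\label{prenorm}
Assume \eqref{notH} and let $p<1$. There are an $R$ and a notion of good bond of the lattice $R\Z^2$ with the following properties. A bond $\{x,y\}$ is good with probability greater than $p$, and this event is determined by $\cG[B(x,12R)]$. Each good bond carries a path of $\cG$ within distance $3R$ of both its endpoints. The paths of two good bonds with a common endpoint $x$ are connected in $\cG[B(x,11R)]$.
\end{proposition}
\emph{Proof:} We work along the sequence of Lemma \ref{lscales} with $\varepsilon:=(1-p)/2$. Let $Z\subset\R^2$ be the union of all edges with two central endpoints. This random set is increasing in $\cG$, and its law is invariant under isometries. Fix $\delta\in(0,1)$. On $F(\delta r)$ the set $Z$ crosses one of four $2\delta r\times6\delta r$ rectangles around the origin in the short direction. By (c) and the FKG inequality, each such crossing has probability tending to one.

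The same then holds for crossings in the long direction. To see this, put $b:=\delta r/n$ and declare a bond of $b\Z^2$ open if it is within distance $2b$ of $Z$. This process is symmetric and positively associated, so \eqref{RSW} applies to it. A crossing by $Z$ gives a lattice crossing of the same rectangle, and a lattice crossing gives a crossing by the $3b$-neighbourhood of $Z$. As $Z$ is locally a finite union of segments, letting $n\to\infty$ shows that \eqref{RSW} holds for $Z$.

Fix $k\in\N$ and consider the annuli $\{(1+\frac{2i-1}{2k})r<|z|<(1+\frac ik)r\}$, $1\le i\le k$. Take $\delta$ small, depending on $k$, and combine boundedly many long crossings. With probability tending to one, each annulus contains a closed curve in $Z$ surrounding the origin. By Lemma \ref{lcontact} and (a), the expected number of contacts $(v,u)$ with $v\in B_{3r}$ is bounded by a constant $c'$. The $1$-neighbourhoods of the annuli are eventually disjoint. So, with probability at least $1-c'/k-o(1)$, some annulus contains such a curve and has no contact with $v$ in its $1$-neighbourhood.

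Let $U(x)$ be the event that any two central paths in $B(x,3R)$ from $B(x,r)$ to $B(x,2r)^c$ are connected in $\cG[B(x,11R)]$. The event of the last paragraph implies $U(0)$. Indeed, both paths intersect the curve. By \eqref{rung} and the absence of contacts, any two edges of $Z$ that intersect within the annulus are connected in $\cG[B_{11R}]$. As $k$ is arbitrary, $\P_t(U(0))\to1$.

Call a bond $\{x,y\}$, with $x$ the lexicographically smaller endpoint, good if $E(x,y,r)\cap U(x)\cap U(y)$ occurs. It carries a path realizing $E(x,y,r)$. By (b), all assertions hold far enough along the sequence.\qed

\bigskip
The range of dependence of the good bonds, in lattice units, is an absolute constant. By \cite{LSS97} we can fix $p<1$ such that they dominate Bernoulli bond percolation with parameter $3/4$. The next lemma is needed for the supercritical phase. Put $\theta:=\P_t(|C|=\infty)$.

\begin{lemma}\label{lsuper}
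For $t>t_c$ we have $P_t-\theta^2\in L^1$.
\end{lemma}
\emph{Proof:} Fix $s\in(t_c,t)$. We obtain $\cG$ from the model $\cG_s$ of intensity $s$ by adding an independent Poisson process $\eta'$ of intensity $t-s$. Let $I$ be the infinite cluster of $\cG_s$, which is unique \cite[Theorem 6.3]{MR96}. Condition \eqref{notH} holds at $s$, so Proposition \ref{prenorm} applies to $\cG_s$.

Let $L$ be large. In supercritical planar Bernoulli percolation, a rectangle of length of order $L$ and width $\sqrt L$ is crossed lengthwise, and $B_{L/4}$ meets the infinite cluster, except with probability $ce^{-\sqrt L/c}$; see \cite[Chapter 11]{Grimmett99}. So, outside an event of that probability, $B_{L/2}\setminus B_{L/4}$ contains at least $\sqrt L/c$ circuits of good bonds around the origin, at mutual distance at least $100R$ and all in an infinite cluster of good bonds. Each circuit gives a closed walk in $I$ that follows it within distance $12R$, and therefore winds around the origin.

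For a set $W$ of points put $\varphi_W(x):=1-\prod_{z\in W}(1-\varphi(x-z))$. Let $\eta_1$ consist of the points of $\eta'$ adjacent to $I$. Let $C'$ be the cluster of $0$ in $\cG^0$ after the removal of $I\cup\eta_1$. Given $\cG_s$ and $C'$, the number of points of $\eta_1$ adjacent to $C'$ is Poisson distributed with mean $(t-s)\int\varphi_I\varphi_{C'}\,dx$. If $C$ is finite, then $C=C'$ and this number is zero.

If $C'\not\subset B_L$, a path in $C'$ intersects each of the closed walks. By \eqref{rung}, each intersection gives $v\in I$ and $u\in C'$ with $|v-u|\le1/\sqrt2$. Then $\varphi_I\varphi_{C'}\ge\varphi_0^2$ on $B((u+v)/2,1/4)$. So the Poisson mean is at least $\sqrt L/c$, and we conclude that $a_t(L)-\theta\le ce^{-\sqrt L/c}$. Finally, $P_t\ge\theta^2$ by the FKG inequality and uniqueness of the infinite cluster. The assertion now follows from \eqref{Pupper}.\qed

\bigskip
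\emph{Proof of Theorem \ref{tplane}:} Suppose that \eqref{H} fails, so that \eqref{notH} holds at $t_c$. Take the good bonds of Proposition \ref{prenorm}. Their probability is continuous in the intensity, since they depend on a bounded region. It therefore exceeds $p$ at some $t<t_c$. At this $t$ the good bonds percolate, and so does $\cG$. This contradiction proves \eqref{H}.

Let $t>t_c$ and suppose that $Q\in L^1$ solves \eqref{OZ1}. With $f:=P_t-\theta^2\in L^1$ we get
$$
\theta^2\Big(1-t\int Q\,dx\Big)=Q+tQ\ast f-f.
$$
The left side is constant and the right side is integrable, so both vanish. As $\theta>0$, this gives $t\int Q\,dx=1$. The integral of the right side is then $1/t$, a contradiction.

It remains to prove the lower bound in \eqref{sharp} and the last claim. We write $\chi:=\chi_{t_c}$ and $Q:=Q_{t_c}$. By \eqref{adecay} there is an $\varepsilon\in(0,1)$ such that $a_{t_c}(\lambda r)^2\le c\lambda^{-\varepsilon}a_{t_c}(r)^2$ for $\lambda,r\ge1$. Proposition \ref{pvol} then yields
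\begin{align}\label{chigrowth}
\chi(\lambda R)\le c\lambda^{2-\varepsilon}\chi(R),\quad\lambda,R\ge1.
\end{align}
By \eqref{RCMbounds} and \eqref{chigrowth},
$$
\int_{B_R}|x|^2|Q|\,dx\le c+c\int_1^R\frac{s\,ds}{\chi(s)}\le\frac{cR^2}{\chi(R)}.
$$
Take $|w|=1/(\lambda R)$. Using Theorem \ref{tOZ}, \eqref{chigrowth} and $t_c\int Q\,dx=1$, we obtain
$$
\frac{\lambda^{\varepsilon-2}}{c\,\chi(R)}\le1-t_c\hat Q(w)=t_c\int(1-\cos wx)Q(x)\,dx\le\frac{c\lambda^{-2}}{\chi(R)}+2t_c\int_{|x|>R}|Q|\,dx.
$$
A large fixed $\lambda$ gives \eqref{sharp}. With \eqref{chigrowth} it follows that $R^2\int_{|x|>R}|Q|\,dx\ge R^\varepsilon/c$, so the second moment is infinite.\qed

\section{Appendix: Quoted inequalities}

Call an event of the RCM increasing if it is preserved by adding vertices and edges. The {\em FKG inequality} states that $\P_t(E\cap F)\ge\P_t(E)\P_t(F)$ for increasing $E,F$. The {\em BK inequality} states that, for increasing $E,F$ depending on a bounded region, the probability that they occur on disjoint sets of Poisson points is at most $\P_t(E)\P_t(F)$. For both, and for the Mecke equation of the RCM, see \cite[Section 2]{HHLM}.

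Consider a positively associated bond percolation process on $\Z^2$ that is invariant under the symmetries of the lattice. Let $\mathcal C(m,n)$ be the event of a left-right crossing of $[-m,m]\times[-n,n]$. By \cite[Theorem 1]{KST23} there is an increasing homeomorphism $\Psi$ of $[0,1]$, independent of the process and of $n$, such that
\begin{align}\label{RSW}
\P(\mathcal C(3n,n))\ge\Psi\big(\P(\mathcal C(n,3n))\big),\quad n\in\N.
\end{align}
The result of \cite{LSS97} that we use is this: for every $k$ there is a $p<1$ such that each $k$-dependent bond process on $\Z^2$ with marginals at least $p$ dominates Bernoulli bond percolation with parameter $3/4$.

For a compact operator $T$ between Hilbert spaces, with singular values $s_1\ge s_2\ge\cdots$, put $\|T\|_p:=(\sum_ks_k^p)^{1/p}$, $p>0$. This is non-increasing in $p$, and it does not increase when $T$ is multiplied by a contraction. The quantity $\|T\|_2$ is the Hilbert--Schmidt norm, which for an integral operator is the $L^2$-norm of its kernel. We have (see \cite{McC67})
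\begin{align}
\|T_1\cdots T_n\|_{2/n}&\le\|T_1\|_2\cdots\|T_n\|_2,\label{holder}\\
\Big\|\sum_jT_j\Big\|_p^p&\le\sum_j\|T_j\|_p^p,\quad0<p\le1.\label{ptriangle}
\end{align}

\end{document}
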